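\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\a}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{{\widehat X}}
\newcommand{\V}{{\widehat V}}
\newcommand{\m}{{\widehat m}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\n}{{(n)}}
\newcommand{\Oh}{{\mathrm{O}}}
\newcommand{\oh}{{\mathrm{o}}}
\newcommand{\convd}{\overset{{\rm d}}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Unobserved threshold exceedance]{Unobserved threshold exceedance by a L\'evy process:\\ A short proof via Spitzer's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
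A L\'evy process may exceed a level $x>0$ before time $1$ without doing so at any of the times $i/n$. Bisewski and Ivanovs found the exact asymptotics of the probability of this event for every process having a zooming-in limit of index $\a\in(1,2]$. We give a short proof of their theorem under the same assumptions. Spitzer's identity yields the limit after averaging over the level and the time horizon, and a single estimate based on the Markov property removes the averaging. Continuity of the density of the supremum follows from the same estimate. The proof needs no excursion theory, no conditioned processes and no limit theorem for the path near its supremum.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X=(X_t,t\geq 0)$ be a real-valued L\'evy process and put
\[M=\sup_{t\in[0,1]}X_t,\qquad M^\n=\max_{i=0,\ldots,n}X_{i/n}.\]
An observer who sees $X$ only at the times $i/n$ misses an exceedance of the level $x>0$ with probability
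\[\Delta_n(x)=\p(M^\n\leq x<M).\]
Our only assumption on $X$ is that, for some function $a_\ep>0$,
\begin{equation}\label{eq:zooming}
X_\ep/a_\ep\convd\X_1\qquad\text{as }\ep\downarrow 0,
\end{equation}
where $\X$ is a non-zero strictly $\a$-stable process with $\a\in(1,2]$; for $\a=2$ it is a driftless Brownian motion. Let $b_n=1/a_{1/n}$. The main theorem of Bisewski and Ivanovs~\cite[Thm.~3]{BI} states that $M$ has a density $f_M$ which is continuous on $(0,\infty)$, and that
\begin{equation}\label{eq:main}
b_n\Delta_n(x)\to c\,f_M(x),\qquad\text{where}\qquad c=-\zeta\Big(\frac{\a-1}{\a}\Big)\e\X_1^+
\end{equation}
and $\zeta$ is the Riemann zeta function. The purpose of this paper is to give a short proof of this theorem.

The original proof works with the law of the error $b_n(M-M^\n)$. It starts from the R\'enyi-mixing convergence of this error to a random variable $\V$, which rests on an invariance principle for processes conditioned to stay negative~\cite{Iv}. Uniform integrability, and with it the identity $\e\V=c$, is derived from the path decomposition of~\cite{Be93}. The passage to a fixed level uses regularity of the densities of the killed process, and the fact that $X$ hits points. Continuity of $f_M$ is proved separately, from the formula of~\cite{Ch}, regular variation of the ladder process and a bound on the entrance law of excursions. None of these ingredients is used below.

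We work instead with the error probability itself, as a function of the horizon $t$ and the level~$y$. It is non-negative, so after multiplication by $b_n$ it defines a measure in $(t,y)$, to which the continuity theorem for Laplace transforms applies. By Spitzer's identity the transform is governed by the error of one Riemann sum, and Euler summation produces the constant~$c$. This proves~\eqref{eq:main} on average over $t$ and~$y$.

The process supplies this averaging by itself. If we disregard the path before a small grid time $s$, then we face the same problem with the horizon $1-s$ and the random level $x-X_s$, which has a continuous density. We show that this changes $b_n\Delta_n(x)$ by at most a constant times a positive power of $s$, uniformly in~$n$. The reason is that the initial piece matters only if it contains a move of order one. Such a move has probability $\Oh(s)$, whereas the density of $X_s$ is at most about $s^{-1/\a}$, and $\a>1$. It remains to average over~$s$.

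{\it Paper structure}:
Section~\ref{sec:prelim} lists the classical facts that we use and derives the required consequences of~\eqref{eq:zooming}. Section~\ref{sec:mean} bounds the truncated mean of the discretization error, and Section~\ref{sec:average} gives the averaged limit. The theorem is proved in Section~\ref{sec:main}. Appendix~\ref{app:constant}, which is not needed for~\eqref{eq:main}, verifies that $c=\e\V$.

{\it Literature overview}:
The limit~\eqref{eq:main} was obtained for Brownian motion with drift in~\cite{BGK} and for jump-diffusions in~\cite{DL2}. In the general case we know of no proof other than that of~\cite{BI}. Expansions of Laplace transforms are a standard tool in corrected diffusion approximations, see~\cite{Si}. Spitzer's identity has been combined with Euler summation to expand the mean $\e(M-M^\n)$ for Brownian motion~\cite{AGP}, jump-diffusions~\cite{CFS,DL1} and stable processes~\cite{AI}, and Lemma~\ref{lem:riemann} is a computation of this kind. The first half of the proof of Proposition~\ref{prop:mean} is a variant of a convexity argument in~\cite[\S3]{DL1}.

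Two devices are taken from~\cite[Props.~7 and~8]{BI}: cutting the path at its big jumps, and splitting it at a small time in order to exploit a transition density. Passing from an integral to a local limit theorem by the Markov property is also familiar from random walks, see e.g.~\cite{DW}. A general criterion for continuity of $f_M$ is given in~\cite{CM}.

\section{Preliminaries}\label{sec:prelim}
We write $h=1/n$, so that $b_n=1/a_h$, and call the multiples of $h$ grid points. For an interval $[s,t]$ containing a grid point let
\[M_{s,t}=\sup_{u\in[s,t]}X_u,\qquad M^\n_{s,t}=\max_{ih\in[s,t]}X_{ih},\qquad D_{s,t}=M_{s,t}-M^\n_{s,t},\]
and let $\overline X_t=M_{0,t}$. The letter $C$ denotes finite constants which depend neither on $n$ nor on the time variables. Put $\m=\e\X_1^+$ and $\beta=1-1/\a$. With $\{s\}$ denoting the fractional part, the integral representation of $\zeta$ on $(0,1)$, see~\cite[(2.1.5)]{Ti}, gives
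\begin{equation}\label{eq:c}
c=\beta\m\int_0^\infty\{s\}s^{-1-\beta}\D s\in(0,\infty).
\end{equation}

Write $X=Y+J$, where the compound Poisson process $J$, of rate $\lambda\geq 0$, collects the jumps of absolute size larger than~$1$. The L\'evy process $Y$ is independent of $J$ and satisfies $|\e Y_t|+\e Y_t^2\leq Ct$ for $t\leq 1$. By Doob's inequality, for each fixed $r>0$,
\begin{equation}\label{eq:exit}
\p\Big(\sup_{u\leq t}|X_u|\geq r\Big)\leq\lambda t+r^{-2}\,\e\sup_{u\leq t}Y_u^2\leq Ct,\qquad t\leq 1.
\end{equation}

\subsection{Classical identities}
Let $q,\theta>0$, let $e_q$ be an independent exponential time of rate $q$, and put
\begin{equation}\label{eq:g}
g(t)=\frac{e^{-qt}}{t}\,\e\big(1-e^{-\theta X_t^+}\big),\qquad I_n=h\sum_{k\geq 1}g(kh),\qquad I=\int_0^\infty g(t)\D t.
\end{equation}
Spitzer's identity~\cite{Sp} and its continuous-time form~\cite[Thm.~VI.5]{Be} read
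\begin{equation}\label{eq:spitzer}
\e\exp\big(-\theta M^\n_{0,e_q}\big)=e^{-I_n},\qquad\e\exp\big(-\theta\overline X_{e_q}\big)=e^{-I}.
\end{equation}
Their versions for the means, valid for every integrable L\'evy process $Y$, are
\begin{equation}\label{eq:kac}
\e\max_{i=0,\ldots,k}Y_{ih}=\sum_{i=1}^k\frac{\e Y_{ih}^+}{i},\qquad\e\sup_{u\leq t}Y_u=\int_0^t\frac{\e Y_u^+}{u}\D u,
\end{equation}
see e.g.~\cite[\S3]{DL1}. This is all the fluctuation theory needed for~\eqref{eq:main}.

\subsection{Consequences of the zooming-in assumption}
By convergence of types, $a_t$ is regularly varying at $0$ with index $1/\a$. In particular, $t=\oh(a_t)$. Passing to an asymptotically equivalent function, we assume that $a_t$ is continuous and increasing on $(0,1]$. Potter's bounds and Karamata's theorem~\cite[\S1.5]{BGT} give, for every $\ep>0$,
\begin{equation}\label{eq:potter}
\frac{a_{st}}{a_t}\leq C(s^{1/\a-\ep}+s^{1/\a+\ep})\quad\text{for }t,st\in(0,1],\qquad\int_0^t\frac{a_u}{u}\D u\sim\a a_t\quad\text{as }t\downarrow 0.
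\end{equation}

Define $\Psi$ by $\e e^{\ii uX_t}=e^{-t\Psi(u)}$ and let $R=\operatorname{Re}\Psi\geq 0$. Assumption~\eqref{eq:zooming} says that $t\Psi(v/a_t)\to\widehat\Psi(v)$ as $t\downarrow 0$, where $\widehat\Psi$ is the exponent of $\X$ and $\operatorname{Re}\widehat\Psi(v)$ is a positive multiple of $|v|^\a$. Since $1/a_t$ takes all large values, $R$ is regularly varying at $\infty$ with index $\a$, and $|\Psi|/R$ has a finite limit there. Fix $\gamma\in(1,\a)$ for the rest of the paper. Using Potter's bounds again, choose $u_0$ such that
\begin{equation}\label{eq:R}
u^\gamma\leq R(u),\qquad|\Psi(u)|\leq CR(u),\qquad R(u)\leq 2(u/u')^\gamma R(u')\qquad\text{for }u_0\leq u\leq u'.
\end{equation}
By Fourier inversion, $X_t$ has a density $p_t(y)$ which is jointly continuous in $t>0$ and $y\in\R$, and
\begin{equation}\label{eq:density}
\sup_yp_t(y)\leq\frac1{2\pi}\int_\R e^{-tR(u)}\D u\leq Ct^{-1/\gamma},\qquad t\leq 1.
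\end{equation}

\begin{lemma}\label{lem:ell}
The function $\ell(t)=\e(1-e^{-|X_t|})$ is continuously differentiable on $(0,\infty)$, and $|\ell'(t)|\leq C(1+1/t)$. As $t\downarrow 0$,
\[\ell'(t)\sim\frac{2\m}{\a}\,\frac{a_t}{t},\qquad\ell(t)\sim 2\m a_t.\]
\end{lemma}
\begin{proof}
Since $e^{-|y|}$ is the characteristic function of the Cauchy law,
\[\ell(t)=\frac1\pi\int_\R\frac{1-e^{-t\Psi(u)}}{1+u^2}\D u.\]
By~\eqref{eq:R} we have $|\Psi e^{-t\Psi}|\leq C(1+R)e^{-tR}\leq C(1+1/t)$. We may therefore differentiate under the integral, and the first claim follows. The substitution $u=v/a_t$ gives
\[\frac{t\ell'(t)}{a_t}=\frac1\pi\int_\R\frac{t\Psi(v/a_t)e^{-t\Psi(v/a_t)}}{a_t^2+v^2}\D v.\]
The range $|v|<u_0a_t$ contributes $\Oh(t/a_t)=\oh(1)$. Elsewhere the numerator is at most $C(|v|^\gamma\wedge 1)$ in modulus. For $|v|\leq 1$ this follows from~\eqref{eq:R} with $u'=1/a_t$, because $tR(1/a_t)$ is bounded, and for $|v|>1$ it follows from $tRe^{-tR}\leq 1$. As $\gamma>1$, dominated convergence yields
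\[\frac{t\ell'(t)}{a_t}\to\frac1\pi\int_\R\frac{\widehat\Psi(v)e^{-\widehat\Psi(v)}}{v^2}\D v.\]
The limit is the derivative at $s=1$ of
\[\frac1\pi\int_\R\frac{1-e^{-s\widehat\Psi(v)}}{v^2}\D v=\e|\X_s|=2\m s^{1/\a},\]
where we used $|y|=\pi^{-1}\int_\R(1-\cos vy)v^{-2}\D v$ and $\e\X_1=0$. This gives the asymptotics of $\ell'$, and that of $\ell$ follows by integration, see~\eqref{eq:potter}.
\end{proof}

\section{Truncated mean of the discretization error}\label{sec:mean}
The mean of $M-M^\n$ may be infinite, since no moments are assumed. The following bound is enough for our purpose.

\begin{proposition}\label{prop:mean}
For all $n\geq 1$ and $s\in[0,1]$ we have $\e(1\wedge D_{s,1})\leq Ca_h$.
\end{proposition}
\begin{proof}
Let $D^Y_{s,t}$ be the analogue of $D_{s,t}$ for the process~$Y$. The function $G(u)=\e(Y_u/u)^+$ is non-increasing, by Jensen's inequality and the identity $\e(Y_u/u\mid Y_t)=Y_t/t$ for $u\leq t$. Hence~\eqref{eq:kac} gives, with $k=\lfloor t/h\rfloor$,
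\[\e D^Y_{0,t}\leq\int_0^{(k+1)h}G(u)\D u-h\sum_{i=1}^kG(ih)\leq\int_0^h\frac{\e Y_u^+}{u}\D u.\]
If $s'$ is the first grid point of an interval $[s,t]$, then
\[D^Y_{s,t}\leq\sup_{u\in[s,s']}(Y_u-Y_{s'})+D^Y_{s',t}.\]
The last term has the law of $D^Y_{0,t-s'}$. By time reversal the supremum has the law of $\sup_{u\leq s'-s}(-Y_u)$, and we apply~\eqref{eq:kac} to $-Y$. Moreover, the inequality $|y|\leq 1-e^{-|y|}+y^2$ and Lemma~\ref{lem:ell} show that $\e|Y_u|\leq\ell(u)+\lambda u+\e Y_u^2\leq Ca_u$ for $u\leq 1$. Thus, by~\eqref{eq:potter},
\begin{equation}\label{eq:meanY}
\e D^Y_{s,t}\leq\int_0^h\frac{\e|Y_u|}{u}\D u\leq Ca_h.
\end{equation}

Now cut $[s,1]$ at the jump times of $J$, which a.s.\ avoid the grid. The mean number of pieces is at most $1+\lambda$, and $X-Y$ is constant on each of them. If every piece contains a grid point, then $D_{s,1}$ is at most the sum of the errors $D^Y$ over the pieces. Otherwise $J$ jumps in $(s,s+h]$, or jumps twice in one of the $n$ grid cells. Conditioning on $J$ and using~\eqref{eq:meanY}, we obtain
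\[\e(1\wedge D_{s,1})\leq(1+\lambda)Ca_h+\lambda h+n(\lambda h)^2,\]
and $h\leq Ca_h$.
\end{proof}

\section{Averaged probability of error}\label{sec:average}
Consider the following measures on $[0,\infty)^2$, where $\delta_{kh}$ is the unit mass at $kh$:
\begin{align*}
\mu_n(\D t,\D y)&=b_nh\sum_{k\geq 0}\delta_{kh}(\D t)\,\p\big(M^\n_{0,kh}\leq y<\overline X_{kh}\big)\D y,\\
\mu(\D t,\D y)&=\D t\,\p(\overline X_t\in\D y).
\end{align*}

\begin{proposition}\label{prop:average}
For every continuous function $\varphi$ on $[0,\infty)^2$ with compact support,
\[\int\varphi\,\D\mu_n\to c\int\varphi\,\D\mu\qquad\text{as }n\to\infty.\]
\end{proposition}

The proof rests on the error of the Riemann sum in~\eqref{eq:g}.

\begin{lemma}\label{lem:riemann}
For all $q,\theta>0$ we have $b_n(I-I_n)\to\theta c$.
\end{lemma}
\begin{proof}
Define $\phi$ by
\[1-e^{-\theta y^+}=\tfrac\theta2\big(1-e^{-|y|}\big)+\phi(y).\]
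The two kinks at $0$ match, so $\phi$ is bounded and has a bounded Lipschitz derivative. By Taylor's formula,
\[|\e\phi(y+X_s)-\phi(y)|\leq C(\lambda s+|\e Y_s|+\e Y_s^2)\leq Cs\]
uniformly in $y\in\R$ and $s\leq 1$. Hence $t\mapsto\e\phi(X_t)$ is Lipschitz on $[0,\infty)$, and it vanishes at~$0$. Applying Lemma~\ref{lem:ell} to $g(t)=t^{-1}e^{-qt}\big(\frac\theta2\ell(t)+\e\phi(X_t)\big)$, we see that $g$ is locally Lipschitz on $(0,\infty)$, that $g'$ is integrable on $[1,\infty)$, and that as $t\downarrow 0$ outside a null set
\[-g'(t)\sim\theta\m\Big(1-\frac1\a\Big)\frac{a_t}{t^2}=\theta\beta\m\,\frac{a_t}{t^2}.\]
Since $tg(t)\to 0$ as $t\downarrow 0$, integration by parts in each grid cell gives
\[b_n(I-I_n)=-\frac{h}{a_h}\int_0^\infty\{t/h\}g'(t)\D t=\int_0^n\{s\}\,\frac{-h^2g'(hs)}{a_h}\D s+\Oh(h/a_h).\]
The last integrand converges a.e.\ to $\theta\beta\m\{s\}s^{-1-\beta}$. By~\eqref{eq:potter} it is dominated by $C\{s\}s^{-1-\beta}(s^{-\ep}+s^\ep)$, which is integrable for $\ep<\beta\wedge(1-\beta)$. The claim follows from~\eqref{eq:c}.
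\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Let $e_q'=h\lfloor e_q/h\rfloor$, so that $\p(e_q'=kh)=(1-e^{-qh})e^{-qkh}\leq qh$. Integrating first in $y$, we find
\[\int e^{-qt-\theta y}\mu_n(\D t,\D y)=\frac{b_nh}{\theta(1-e^{-qh})}\Big(\e\exp\big(-\theta M^\n_{0,e_q}\big)-\e\exp\big(-\theta\overline X_{e_q'}\big)\Big).\]
The function $F(t)=\e\exp(-\theta\overline X_t)$ is non-increasing with values in $[0,1]$, and so
\[0\leq\e F(e_q')-\e F(e_q)\leq qh\sum_{k\geq 0}\big(F(kh)-F(kh+h)\big)\leq qh.\]
By~\eqref{eq:spitzer} the difference of expectations in the first display equals $e^{-I_n}-e^{-I}+\Oh(h)$. Lemma~\ref{lem:riemann} now shows that, for all $q,\theta>0$,
\[\int e^{-qt-\theta y}\mu_n(\D t,\D y)\to\frac cq\,e^{-I}=c\int e^{-qt-\theta y}\mu(\D t,\D y).\]
By the continuity theorem for Laplace transforms~\cite[Thm.~5.3]{Ka}, applied after normalization, the finite measures $e^{-t-y}\mu_n$ converge weakly to $ce^{-t-y}\mu$. This implies the claim.
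\end{proof}

\section{Probability of error at a fixed threshold}\label{sec:main}
We now come to the theorem of Bisewski and Ivanovs.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:zooming} with $\a\in(1,2]$. Then $M$ has a density $f_M$ which is continuous on $(0,\infty)$, and for every $x>0$
\[b_n\p(M>x,M^\n\leq x)\to-\zeta\Big(\frac{\a-1}{\a}\Big)\e\X_1^+\,f_M(x)\qquad\text{as }n\to\infty.\]
\end{theorem}

\subsection{Preparatory results}
Fix $x_0\in(0,1]$ and let $x\geq x_0$. In this section the constants $C$ may depend on $x_0$, but not on~$x$. Put $\eta=1-1/\gamma>0$, and for $s\in[0,1]$ let
\[A_s=\{M^\n_{s,1}\leq x<M_{s,1}\}\]
be the event of an error when the path before time $s$ is disregarded. Thus $\Delta_n(x)=\p(A_0)$. The time $s$ need not be a grid point.

\begin{lemma}\label{lem:early}
Let $B(s)=\{\overline X_{2s}>x\}\cup\{|X_s|>1\}$. For all $n\geq 1$ and $s\in(0,1/2]$,
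\[\p(A_s\cap B(s))\leq Ca_hs^\eta.\]
\end{lemma}
\begin{proof}
Let $T=\inf\{t\geq s:X_t-X_s>x_0/3\}$. The event $B(s)$ is covered by
\[B_1=\Big\{\sup_{t\in[0,s/2]}|X_t|\geq\frac{x_0}3\Big\},\qquad B_2=\Big\{\sup_{t\in[s/2,s]}|X_t-X_{s/2}|\geq\frac{x_0}3\Big\},\qquad B_3=\{T\leq 2s\},\]
and $\p(B_i)\leq Cs$ by~\eqref{eq:exit}.

The increments of $X$ within the three blocks $[0,s/2]$, $[s/2,s]$ and $[s,\infty)$ are independent, and $B_i$ depends only on the $i$th block. Given $i$, pick one of the first two blocks, different from the $i$th, and condition on the increments within the two remaining blocks. This determines $B_i$ and $D_{s,1}$, and $A_s$ becomes the event that $X_s$ lies in a known interval of length $D_{s,1}$. The conditional density of $X_s$ is a translate of $p_{s/2}$. By~\eqref{eq:density} the conditional probability of $A_s$ is at most $1\wedge(Cs^{-1/\gamma}D_{s,1})$, and so
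\[\p(A_s\cap B_i)\leq Cs^{-1/\gamma}\,\e(1\wedge D_{s,1};B_i).\]

It remains to show that the last expectation is at most $Ca_h\p(B_i)$. For $i=1,2$ this follows from independence and Proposition~\ref{prop:mean}. On $B_3$ we have $X_T\geq X_t$ for $t\in[s,T]$, whence $M_{s,1}=M_{T,1}$ and $D_{s,1}\leq D_{T,1}$. Proposition~\ref{prop:mean} is uniform in the starting time, so the strong Markov property at $T$ gives the bound for $i=3$ as well.
\end{proof}

Fix a continuous function $\chi:\R\to[0,1]$ with compact support which equals $1$ on $[-1,1]$.

\begin{proposition}\label{prop:restart}
For all $n\geq 1$ and $s\in(0,1/2]$,
\[b_n\big|\Delta_n(x)-\e(\chi(X_s);A_s)\big|\leq Cs^\eta.\]
\end{proposition}
\begin{proof}
On $\{\overline X_s\leq x\}$ the events $A_r$, $r\in[0,s]$, coincide. In particular, $\p(A_s)\to\p(A_0)$ as $s\downarrow 0$. Furthermore, $\{\overline X_s>x\}\subset B(s/2)\cap B(s)$, and so Lemma~\ref{lem:early} gives
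\[|\p(A_{s/2})-\p(A_s)|\leq\p(A_{s/2}\cap B(s/2))+\p(A_s\cap B(s))\leq Ca_hs^\eta.\]
Summing this bound along $s,s/2,s/4,\ldots$ we get $|\p(A_0)-\p(A_s)|\leq Ca_hs^\eta$. Finally, inserting the factor $\chi(X_s)$ changes $\p(A_s)$ by at most $\p(A_s\cap B(s))$.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\delta\in(0,1/2]$ choose a continuous probability density $w_\delta$ with compact support in $(0,\delta)$, and put
\[\varphi_x(t,y)=w_\delta(1-t)\,\chi(x-y)\,p_{1-t}(x-y),\qquad f_\delta(x)=\int\varphi_x\,\D\mu,\]
with $\varphi_x(t,y)=0$ for $t\geq 1$. The function $\varphi_x$ is continuous with compact support, and $f_\delta$ is continuous by bounded convergence.

If $s\in(0,1)$ is a grid point, then so is $1-s$, and the Markov property at $s$ gives
\[\e(\chi(X_s);A_s)=\int_0^\infty\chi(x-y)\,p_s(x-y)\,\p\big(M^\n_{0,1-s}\leq y<\overline X_{1-s}\big)\D y.\]
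Therefore, by Proposition~\ref{prop:average},
\begin{equation}\label{eq:averaged}
h\sum_{i=1}^{n-1}w_\delta(ih)\,b_n\e(\chi(X_{ih});A_{ih})=\int\varphi_x\,\D\mu_n\to cf_\delta(x).
\end{equation}
The sum of the weights $hw_\delta(ih)$ tends to $1$, and they vanish unless $ih<\delta$. Hence Proposition~\ref{prop:restart} yields
\begin{equation}\label{eq:sandwich}
\limsup_{n\to\infty}|b_n\Delta_n(x)-cf_\delta(x)|\leq C\delta^\eta,\qquad x\geq x_0.
\end{equation}
Comparing two values of $\delta$ we find that $c|f_\delta-f_{\delta'}|\leq C(\delta^\eta+\delta'^\eta)$ on $[x_0,\infty)$. Since $c>0$ and $x_0$ is arbitrary, $f_\delta$ converges as $\delta\downarrow 0$, locally uniformly on $(0,\infty)$, to a continuous function~$f$. By~\eqref{eq:sandwich}, $b_n\Delta_n(x)\to cf(x)$ for every $x>0$.

It remains to identify~$f$. The variable $M_{s,1}$ is the sum of $X_s$ and an independent copy of $\overline X_{1-s}$. So for continuous $H$ with compact support in $(0,\infty)$,
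\[\int H(x)f_\delta(x)\D x=\int_0^\delta w_\delta(s)\,\e\big(\chi(X_s)H(M_{s,1})\big)\D s\to\e H(M)\qquad\text{as }\delta\downarrow 0,\]
because $X_s\to 0$ and $M_{s,1}\to M$ a.s.\ as $s\downarrow 0$. Thus $f$ is a density of $M$ on $(0,\infty)$. Finally, $\liminf_{\ep\downarrow 0}\p(X_\ep>0)\geq\p(\X_1>0)>0$. By Blumenthal's zero--one law $X$ enters $(0,\infty)$ immediately, and hence $\p(M=0)=0$.
\end{proof}

\subsection{Further comments}
The proof shows that the convergence in Theorem~\ref{thm:main} is locally uniform in $x>0$. Indeed, for $x$ in a compact interval the functions $\varphi_x$ vanish outside a common compact set and form a compact family in the uniform norm. Thus~\eqref{eq:averaged} and~\eqref{eq:sandwich} hold uniformly in such~$x$.

Of the error $M-M^\n$ we needed only an upper bound on the truncated mean. The asymptotics of its general moments, and the properties of the ladder process, are separate results of~\cite{BI} which we have not reproved.

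\appendix
\section{The constant as the mean of the limiting error}\label{app:constant}
By~\cite[Thm.~5]{Iv}, see also the correction in~\cite[App.~B]{BI}, the variables $b_n(M-M^\n)$ have a weak limit $\V$ whose law depends only on~$\X$. In~\cite{BI} the constant $c$ is written as $\e\V$ and evaluated in Corollary~4. For completeness we check directly that the two expressions agree. The limit theorem serves here only to define~$\V$.

\begin{proposition}
It holds that $\e\V=c$.
\end{proposition}
\begin{proof}
We may take $X=\X$ and $a_t=t^{1/\a}$. By scaling, $W_n=\overline X_n-\max_{i=0,\ldots,n}X_i$ converges weakly to~$\V$. As observed in~\cite[Prop.~2]{AI}, formula~\eqref{eq:kac} gives
\[\e W_n=\m\Big(\a n^{1/\a}-\sum_{i=1}^ni^{-\beta}\Big)\to-\zeta(\beta)\m=c.\]
So it suffices to show that $\e W_n^r$ is bounded for some $r\in(1,\a)$.

Let $\rho=\p(X_1>0)\in(0,1)$. By~\cite[Prop.~VIII.2]{Be}, $y^{-\a\rho}\p(\overline X_1\leq y)$ has a finite limit as $y\downarrow 0$. Applying this to $X$ and $-X$, and using scaling and time reversal, we get for all $t,y>0$
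\[\p(\overline X_t\leq y)\leq Cy^{\a\rho}t^{-\rho},\qquad\p(\overline X_t-X_t\leq y)\leq Cy^{\a(1-\rho)}t^{\rho-1}.\]
Let $U_k=M_{k,k+1}-X_k$ and $U_k'=M_{k,k+1}-X_{k+1}$; these have finite moments of all orders below~$\a$. For some $k\in\{0,\ldots,n-1\}$ we have $\overline X_n=M_{k,k+1}$, and then
\[W_n\leq U_k\wedge U_k',\qquad\overline X_k-X_k\leq U_k,\qquad M_{k+1,n}-X_{k+1}\leq U_k'.\]
The increments before $k$, within $[k,k+1]$ and after $k+1$ are independent. Summing over $k$, with the first and last cells treated separately, we obtain
\[\e W_n^r\leq 2\,\e U_0^r+C\,\e\Big((U_0\wedge U_0')^r\,U_0^{\a(1-\rho)}(U_0')^{\a\rho}\Big)\sum_{k=1}^{n-2}k^{\rho-1}(n-1-k)^{-\rho}.\]
The sum is bounded in $n$, by comparison with a beta integral. The expectation in front of it is at most $\e(U_0^{r_1}(U_0')^{r_2})$, where $r_1=r\rho+\a(1-\rho)<\a$ and $r_2=r(1-\rho)+\a\rho<\a$. The variables $\overline X_{e_1}$ and $\overline X_{e_1}-X_{e_1}$ are independent~\cite[Thm.~VI.5]{Be}, and so by scaling
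\[\Gamma\Big(1+\frac{r_1+r_2}\a\Big)\e\big(U_0^{r_1}(U_0')^{r_2}\big)=\Gamma\Big(1+\frac{r_1}\a\Big)\Gamma\Big(1+\frac{r_2}\a\Big)\e U_0^{r_1}\,\e(U_0')^{r_2}<\infty.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} S.~Asmussen, P.~Glynn and J.~Pitman. Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5 (1995), 875--896.

\bibitem{AI} S.~Asmussen and J.~Ivanovs. Discretization error for a two-sided reflected L\'evy process. \emph{Queueing Syst.} 89 (2018), 199--212.

\bibitem{Be93} J.~Bertoin. Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes. \emph{Stochastic Process. Appl.} 47 (1993), 17--35.

\bibitem{Be} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

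\bibitem{BI} K.~Bisewski and J.~Ivanovs. Zooming-in on a L\'evy process: failure to observe threshold exceedance over a dense grid. \emph{Electron. J. Probab.} 25 (2020), no.~113, 1--33. Statements are numbered as in arXiv:1904.06162.

\bibitem{BGK} M.~Broadie, P.~Glasserman and S.~Kou. A continuity correction for discrete barrier options. \emph{Math. Finance} 7 (1997), 325--349.

\bibitem{Ch} L.~Chaumont. On the law of the supremum of L\'evy processes. \emph{Ann. Probab.} 41 (2013), 1191--1217.

\bibitem{CM} L.~Chaumont and J.~Ma{\l}ecki. On the asymptotic behavior of the density of the supremum of L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1178--1195.

\bibitem{CFS} A.~Chen, L.~Feng and R.~Song. On the monitoring error of the supremum of a normal jump diffusion process. \emph{J. Appl. Probab.} 48 (2011), 1021--1034.

\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.

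\bibitem{DL1} E.~H.~A. Dia and D.~Lamberton. Connecting discrete and continuous lookback or hindsight options in exponential L\'evy models. \emph{Adv. in Appl. Probab.} 43 (2011), 1136--1165.

\bibitem{DL2} E.~H.~A. Dia and D.~Lamberton. Continuity correction for barrier options in jump-diffusion models. \emph{SIAM J. Financial Math.} 2 (2011), 866--900.

\bibitem{Iv} J.~Ivanovs. Zooming in on a L\'evy process at its supremum. \emph{Ann. Appl. Probab.} 28 (2018), 912--940.

\bibitem{Ka} O.~Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.

\bibitem{Si} D.~Siegmund. Corrected diffusion approximations in certain random walk problems. \emph{Adv. in Appl. Probab.} 11 (1979), 701--719.

\bibitem{Sp} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{Ti} E.~C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}. Second edition, Oxford University Press, 1986.

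\end{thebibliography}
\end{document}
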